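\documentclass{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\PGL}{\mathop{\mathrm{PGL}}}
\newcommand{\PSL}{\mathop{\mathrm{PSL}}}
\newcommand{\GL}{\mathop{\mathrm{GL}}}
\newcommand{\PG}{\mathop{\mathrm{PG}}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Pq}{\mathbb{P}_q}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\newproof{proof}{Proof}

\begin{document}

\title{A stability theorem for sharply transitive subsets of $\PGL(2,q)$
and flocks of the hyperbolic quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=\PGL(2,q)$ act on the projective line. Fix $\delta\geq 0$ and let
$q$ be a sufficiently large prime power. We prove that every set of at
least $q+1-\delta$ elements of $G$, no two of which agree at a point, lies
in a coset of a cyclic or dihedral regular subgroup. We also prove that
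every transitive set of at most $q+1+\delta$ elements contains such a
coset. Thus every partial flock of bounded deficiency of the hyperbolic
quadric $Q^+(3,q)$ extends to a flock, and every cover of $Q^+(3,q)$ by
irreducible conics with bounded excess contains a flock.
\end{abstract}

\maketitle

\section{Introduction}

The classification of the flocks of the hyperbolic quadric $Q^+(3,q)$ is
one of the main classification theorems of finite geometry. A
\emph{partial flock} of \emph{deficiency} $\delta$ is a set of
$q+1-\delta$ pairwise disjoint irreducible conics of the quadric, and it is
a \emph{flock} if $\delta=0$. Thas~\cite{Th75,Th90} and Bader and
Lunardon~\cite{BaLu} showed that every flock is linear, is a Thas flock,
or is exceptional with $q\in\{11,23,59\}$.

The subject of this paper is the extension problem: must a partial flock
of small deficiency be contained in a flock? We treat it as a problem on
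permutations. Let $G=\PGL(2,q)$ act on the projective line $\Pq$. Two
elements $g,h$ of $G$ \emph{meet} if $gx=hx$ for some $x\in\Pq$. The
\emph{derangement graph} $\Gamma_G$ has vertex set $G$, two elements being
adjacent when they do not meet. A subset $S$ of $G$ is \emph{transitive}
if, for all $x,y\in\Pq$, some element of $S$ maps $x$ to $y$, and
\emph{sharply transitive} if this element is always unique. When
$Q^+(3,q)$ is identified with $\Pq\times\Pq$, its irreducible conics are
the graphs of the elements of $G$. So partial flocks are cliques of
$\Gamma_G$, covers by irreducible conics are transitive sets, and flocks
are sharply transitive sets. In these terms the classification says that
every sharply transitive set is a coset of a regular subgroup,
see~\cite{BoKo}. Cyclic subgroups give the linear flocks and dihedral
subgroups give the Thas flocks. A short proof, based on a version of
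Segre's lemma of tangents~\cite{Se}, was found by Eberhard~\cite{Eb}.

For the quadratic cone the extension problem is well understood. Payne and
Thas~\cite{PaTh} proved that partial flocks of deficiency one extend.
Larger deficiencies were treated by Storme and Thas~\cite{StTh} for $q$
even, and by Sziklai~\cite{Sz} in general. The hyperbolic quadric behaves
differently. Johnson~\cite{Jo} showed that its partial flocks of
deficiency one correspond to the translation planes with spread in
$\PG(3,q)$ admitting a Baer group of order $q-1$, and there are examples
which do not extend for $q=4,5,7,9$, see~\cite{JoBook,JoPo,Ro}. We know of
no published extension theorem for arbitrary partial flocks of $Q^+(3,q)$
of a given positive deficiency. We solve the problem for every fixed
deficiency and all large $q$, in every characteristic, together with the
corresponding problem for covers.

\begin{theorem}\label{main}
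For every $\delta\geq 0$ there exists $q_0$ such that the following hold
for every prime power $q\geq q_0$, with $G=\PGL(2,q)$.
\begin{itemize}
\item[(i)] Every clique of $\Gamma_G$ of size at least $q+1-\delta$ is
contained in a coset of a cyclic or dihedral regular subgroup of $G$.
\item[(ii)] Every transitive subset of $G$ of size at most $q+1+\delta$
contains a coset of a cyclic or dihedral regular subgroup of $G$.
\end{itemize}
\end{theorem}

The proof does not use the classification of flocks. A lemma of tangents
expresses the slopes of the elements of our set as the quotient of two
matrices of bounded rank. It also gives two spaces of binary forms, of
bounded dimension, such that each element of the set carries a form of one
space into the other. We expand these forms at a generic pair of points
and deduce that many elements of the set lie in one coset of a cyclic
regular subgroup.

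Section~\ref{general} collects the results on measures, fields and power
series that we need, and Section~\ref{pgl} those on the group $\PGL(2,q)$.
The argument just sketched is carried out in Section~\ref{aux}, and
Theorem~\ref{main} is deduced in Section~\ref{mainSec}.
Section~\ref{comments} discusses $\PSL(2,q)$ and larger deficiencies.

\section{General results}\label{general}

Throughout, $q$ is a power of the prime $p$. The constants implied by $O$
and $\gg$ may depend on the parameters that have been fixed, but not on
$p$ or $q$. We start by quoting the weighted Balog-Szemer\'edi-Gowers
theorem, which goes back to~\cite{BoGa}. For this form
see~\cite[Chapter~4]{Ta}.

\begin{lemma}\label{BSG}
There is an absolute constant $c_1$ with the following property. Let $\nu$
be a symmetric probability measure on a finite group and let $K\geq 2$. If
$\|\nu*\nu\|_2>K^{-1}\|\nu\|_2$, then there are a subset $H$ and an
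element $\gamma$ of the group with
\[
|H^3|\leq K^{c_1}|H|,\qquad |H|\leq K^{c_1}\|\nu\|_2^{-2},\qquad
\nu(\gamma H)\geq K^{-c_1}.
\]
\end{lemma}

All absolute values below are real-valued and non-archimedean. Such an
absolute value extends to any larger field. If it is trivial on a
subfield, then it is trivial on the elements algebraic over that subfield.

\begin{lemma}\label{valuation}
Let $K_1,K_2$ be subfields of a field $L$, linearly disjoint over an
algebraically closed common subfield $E$, and let $0\neq s\in K_1K_2$.
Then either $s=\theta_1\theta_2$ with $\theta_i\in K_i$, or $L$ has an
absolute value which is trivial on $K_1$ and on $K_2$ and satisfies
$|s|\neq 1$.
\end{lemma}

\begin{proof}
Choose $K_i'\subseteq K_i$ finitely generated over $E$ with
$s\in K_1'K_2'$, and a smooth irreducible variety $X_i$ with function
field $K_i'$. Then $K_1'K_2'$ is the function field of $X_1\times X_2$.
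Suppose that no component of the divisor of $s$ dominates both factors.
After shrinking $X_1$ and $X_2$, the function $s$ is a unit on
$X_1\times X_2$. By a theorem of Rosenlicht~\cite{Ros}, such a unit is the
product of a unit on $X_1$ and a unit on $X_2$.

Otherwise, the order of vanishing along a component dominating both
factors gives an absolute value on $K_1'K_2'$, trivial on $K_1'$ and
$K_2'$, with $|s|\neq1$. Let $B_i$ be a transcendence basis of $K_i$ over
$K_i'$. By linear disjointness, $B_1\cup B_2$ is algebraically independent
over $K_1'K_2'$. Give a polynomial in $B_1\cup B_2$ the largest absolute
value of its coefficients. This absolute value is trivial on $K_i'(B_i)$,
so any extension of it to $L$ is as required.
\end{proof}

Let $K$ be a subfield of $L$. We call a power series over $L$
\emph{$K$-finite} if its coefficients span a finite-dimensional vector
space over $K$. Equivalently, it is a finite $L$-linear combination of
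elements of $K[[z]]$.

\begin{lemma}\label{series}
Let $L$ be an algebraically closed field with an absolute value which is
trivial on the subfields $K_1$ and $K_2$. Let $w\geq0$ be an integer, and
let $\kappa,s,t\in L$ with $\kappa s\neq 0$ and $|s|\neq 1$. Suppose that
$u$ is a $K_1$-finite series, $v$ is a $K_2$-finite series and
\begin{equation}\label{Eq1}
u(z)=\kappa(1-tz)^w\,v\left(\frac{sz}{1-tz}\right).
\end{equation}
If $u$ is not a polynomial of degree at most $w$, then
$t=\theta_1-s\theta_2$, where $\theta_i\in L$ is algebraic over $K_i$.
\end{lemma}

\begin{proof}
We first note that, for any field extension of a field $K$,
\begin{itemize}
\item[$(\dag)$] a $K$-finite series $f$ which is a rational function has a
denominator in $K[z]$.
\end{itemize}
Indeed, for some $d$ and all large $n$, the vectors of coefficients
$\mathbf{f}_n=(f_n,\ldots,f_{n+d})$ satisfy
$\mathbf{f}_{n+1}=\mathbf{f}_nM$ with a fixed matrix $M$. They lie in a
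finite-dimensional $K$-space, so there is a non-trivial $K$-linear
relation among them. Multiplying it by the powers of $M$ gives a linear
recurrence over $K$ for the $f_n$.

The statement of the lemma is unchanged when $(u,v,K_1,K_2,\kappa,s,t)$ is
replaced by $(v,u,K_2,K_1,1/\kappa,1/s,-t/s)$. So we may assume $|s|<1$.
The coefficients $u_n$ and $v_n$ of $u$ and $v$ are bounded in absolute
value, and
\begin{equation}\label{Eq2}
u=\sum_{n\geq 0}\kappa v_ns^nz^n(1-tz)^{w-n}.
\end{equation}

We claim that $|t|\leq 1$. Assume $|t|>1$. In Equation~\ref{Eq2}, the terms
with $n\leq w$ are polynomials of degree at most $w$, and the others are
divisible by $z^{w+1}$. Discarding the part of degree at most $w$ and
replacing $z$ by $z/t$, we get
\[
\sum_{n>w}a_nz^n=\sum_{n>w}b_nz^n(1-z)^{w-n},
\]
where $a_n=u_nt^{-n}$ and $b_n=\kappa v_n(s/t)^n$ tend to $0$ and are not
all zero. Divide by one of them of largest absolute value and pass to the
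residue field $k$. Both sums become finite. If some $\bar b_n$ is
non-zero, then the right-hand side has a pole at $1$, while the left-hand
side is a polynomial. So every $\bar b_n$ is zero, and then so is every
$\bar a_n$. This contradiction proves the claim.

Next we show that $u$ is rational. Let $U$ be a finite-dimensional
$K_1$-subspace of $K_1[[z]]$ whose $L$-span contains $u$. Let $U_0$ be the
subspace of its rational elements, let $\Delta\in K_1[z]$ be a common
denominator for $U_0$, and let $f_1,\ldots,f_r$ be a basis of a complement
of $U_0$ in $U$. If $u$ is not rational, then $u=u^*+\lambda f$, where
$u^*$ is in the $L$-span of $U_0$, $\lambda\neq 0$ and
$f=\sum_i\lambda_if_i$ with $\max_i|\lambda_i|=1$. Choose $n_0$ such that
$|\kappa v_ns^n|<|\lambda|$ for $n>n_0$. As $|t|\leq 1$,
Equation~\ref{Eq2} shows that all but finitely many coefficients of
$\Delta(1-tz)^{n_0}f$ have absolute value less than $1$. Hence the
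reduction $\bar f=\sum_i\bar\lambda_if_i$ is rational over
$k\supseteq K_1$. By $(\dag)$ it has a denominator in $K_1[z]$. Apply to
its coefficients a $K_1$-linear map $\ell:k\to K_1$ which does not vanish
on all the $\bar\lambda_i$. We find that $\sum_i\ell(\bar\lambda_i)f_i$ is
rational, against the choice of the $f_i$.

Therefore $u$ and $v$ are rational. Set
$\tilde u(\theta)=\theta^wu(1/\theta)$ and
$\tilde v(\theta)=\theta^wv(1/\theta)$. Equation~\ref{Eq1} becomes
$\tilde u(\theta)=\kappa s^w\tilde v((\theta-t)/s)$. By hypothesis
$\tilde u$ is not a polynomial, so it has a pole $\theta_1\in L$. Then
$\theta_2=(\theta_1-t)/s$ is a pole of $\tilde v$. By $(\dag)$, the
element $\theta_i$ is algebraic over $K_i$.
\end{proof}

We apply the last two lemmas in a field built from an ultraproduct. Fix
prime powers $q_n\to\infty$ and a non-principal ultrafilter on the indices
$n$. Let $\mathbf{F}\subseteq\mathbf{E}$ be the ultraproducts of the
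fields $\mathbb{F}_{q_n}$ and of their algebraic closures. Sets and
functions are \emph{internal} if they are ultraproducts of sets and
functions. The \emph{density} of an internal set
$B=(B_n)\subseteq\mathbf{F}^2$ is the ultralimit of $|B_n|/q_n^2$.

Let $A\subseteq \mathbf{F}^2$ be internal and let $\mathcal{D}$ be an
ultrafilter in the Boolean algebra of the internal subsets of $A$. We
write $L_{\mathcal{D}}$ for the ring of internal functions
$A\to\mathbf{E}$, modulo those which vanish on a member of $\mathcal{D}$.
Since inverses and roots can be chosen pointwise, $L_{\mathcal{D}}$ is an
algebraically closed field. For the same reason, the internal functions of
$(x,y)$ which depend only on $x$ give an algebraically closed subfield,
and so do those which depend only on $y$. The next lemma is an elementary
instance of the construction of wide types, as in~\cite{Hr}.

\begin{lemma}\label{generic}
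Let $A$ have positive density. Let $R_1$ and $R_2$ be countably generated
$\mathbf{E}$-algebras of internal functions of $x$ and of $y$,
respectively. Then $\mathcal{D}$ can be chosen so that all its members
have positive density, and the fields $K_1,K_2$ generated by the images of
$R_1,R_2$ in $L_{\mathcal{D}}$ are linearly disjoint over $\mathbf{E}$.
\end{lemma}

\begin{proof}
Write $R_j$ as an increasing union of finite-dimensional spaces $R_{j,i}$,
$i\geq1$. Set $X_0=Y_0=\mathbf{F}$. For $i\geq 1$, choose internal sets
$X_i\subseteq X_{i-1}$ and $Y_i\subseteq Y_{i-1}$ such that
$A_i=A\cap(X_i\times Y_i)$ has positive density and, subject to this,
$\dim R_{1,i}|_{X_i}+\dim R_{2,i}|_{Y_i}$ is minimal. Let $\mathcal{D}$ be
an ultrafilter containing all the sets $A_i\setminus Z$, with $Z$ internal
of density zero. Its members have positive density.

Suppose that $\Phi\in R_{1,i}\otimes R_{2,i}$ has image zero in
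$L_{\mathcal{D}}$. Then $\Phi$ vanishes on an internal set
$B\subseteq A_i$ of density greater than $3c$, for some $c>0$. Let $B'$ be
the set of pairs $(x,y)\in B$ such that $y$ occurs in at least $cq$ pairs
of $B$. Let $X'$ be the set of $x$ occurring in at least $cq$ pairs of
$B'$. (These sets are defined for each index $n$, with $q=q_n$.) Then
$A\cap(X'\times Y_i)$ has density at least $c$.

Let $x\in X'$ and set $Y'=\{y\mid (x,y)\in B'\}$. The set
$A\cap(X_i\times Y')$ has density at least $c^2$ and $\Phi(x,\cdot)$
vanishes on $Y'$. By minimality, $\Phi(x,\cdot)$ vanishes on $Y_i$. So,
for every $y\in Y_i$, the function $\Phi(\cdot,y)$ vanishes on $X'$, and
by minimality it vanishes on $X_i$. Thus $\Phi$ is zero in
$R_{1,i}|_{X_i}\otimes R_{2,i}|_{Y_i}$, and hence in
$K_1\otimes_{\mathbf{E}}K_2$. This shows that the images of $R_1$ and
$R_2$ are linearly disjoint, and the same follows for their fields of
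fractions.
\end{proof}

\section{$\PGL(2,q)$}\label{pgl}

From now on $G=\PGL(2,q)$, and a clique is a clique of $\Gamma_G$. We fix a
matrix for each element of $G$ and denote it by the same letter. Two
distinct elements of $G$ agree in at most two points.

A \emph{Singer subgroup} is the stabilizer in $G$ of a point of
$\mathbb{P}_{q^2}\setminus\Pq$. It is cyclic and regular on $\Pq$, and it
has index $2$ in its normalizer. A \emph{Singer coset} is a coset of a
Singer subgroup, that is, a set $\{g\in G\mid g\omega=\omega'\}$ with
$\omega,\omega'\in\mathbb{P}_{q^2}\setminus\Pq$. Singer subgroups come
from the subfields of order $q^2$ of the matrix algebra, so Singer cosets
are lines of the projective space $\PG(3,q)$ of $2\times2$ matrices.

We need two known facts on $\PSL(2,q)$. The first is the product
theorem~\cite{BrGrTa,PySz}, due to Helfgott~\cite{He} for $q$ prime. The
second follows from Dickson's list of subgroups~\cite{Di}.

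\begin{lemma}\label{known}
Let $q\geq4$.
\begin{itemize}
\item[(i)] There is an absolute constant $c_2>0$ such that, if $H$
generates $\PSL(2,q)$, then $H^3=\PSL(2,q)$ or
$|H^3|\geq c_2|H|^{1+c_2}$.
\item[(ii)] A proper subgroup of $\PSL(2,q)$ has order at most $60$, or
has an orbit of length at most $\sqrt q+1$ on $\Pq$, or normalizes a
Singer subgroup.
\end{itemize}
\end{lemma}

For the next two lemmas, fix a Singer subgroup $C$ with normalizer $N$.
Choose the coordinate on $\mathbb{P}_{q^2}$ so that $C$ fixes $0$ and
$\infty$, and $\Pq=\{x\mid x^{q+1}=1\}$. The elements of $G$ are then the
maps
\[
x\mapsto\frac{ax+b}{b^qx+a^q},\qquad a,b\in\mathbb{F}_{q^2},\quad
a^{q+1}\neq b^{q+1},
\]
and $(a,b)$, taken up to a factor in $\Fq^*$, is the corresponding point
of $\PG(3,q)$. The group $C$ is given by $b=0$ and $N$ by $ab=0$.

\begin{lemma}\label{normalizer}
If at most $n$ pairs of distinct elements of $S\subseteq N$ meet, then
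$|S\setminus F|\leq 2\sqrt n$ for some coset $F$ of a cyclic or dihedral
regular subgroup.
\end{lemma}

\begin{proof}
The group $N$ consists of the maps $x\mapsto\zeta x$ and $x\mapsto\xi/x$,
with $\zeta,\xi\in\Pq$. Distinct maps of the same kind do not meet. Maps
of different kinds meet if and only if $\xi/\zeta$ is a square in the
cyclic group $\Pq$. So the pairs that meet form one complete bipartite
graph if $q$ is even, and two disjoint ones if $q$ is odd. Their sides are
the cosets in $N$ of the group of squares of $C$. Each of these graphs has
a side containing at most $\sqrt n$ elements of $S$. The union $F$ of the
other sides is a clique of size $q+1$, and it is a coset of a subgroup of
index $2$ in the dihedral group $N$.
\end{proof}

\begin{lemma}\label{twolines}
Let $D$ be a Singer coset, and let $S_0\subseteq C$ and
$S_1\subseteq D\setminus N$ each have size at least $q^{3/4}$. If $q$ is
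large, then there are at least $q^{3/2}/2$ triples
$(x,c,g)\in\Pq\times S_0\times S_1$ with $cx=gx$.
\end{lemma}

\begin{proof}
For $g\in S_1$ and $c\in C$, let $n_g(c)\in\{0,1,2\}$ be the number of
$x\in\Pq$ with $gx=cx$. Then $\sum_cn_g(c)=q+1$. The rational function
\[
\psi_g(x)=\frac{gx}{x}=\frac{ax+b}{x(b^qx+a^q)}
\]
has degree $2$, because $ab\neq0$, and it commutes with the Frobenius map
$x\mapsto x^{-q}$ defining $\Pq$. For $g,h\in S_1$, the sum
$\sum_cn_g(c)n_h(c)$ is the number of $\Fq$-rational points of the curve
$\psi_g(x)=\psi_h(x')$. This curve has bidegree $(2,2)$ and no horizontal
or vertical component. If it is absolutely irreducible and reduced, then
it has arithmetic genus $1$, and so at most $q+1+2\sqrt q$ rational
points. If it consists of two distinct conjugate components, then it has
at most two rational points. In the remaining case
$\psi_h=\psi_g\circ\gamma$ for some $\gamma\in G$.

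Given $g$, this last case occurs for at most four elements $h$ of $S_1$.
Indeed, $\gamma(0)$ is one of the two poles of $\psi_g$. If $h$ and $h'$
give the same pole, then $\psi_{h'}=\psi_h\circ c$ for some $c\in C$, and
so $h'=c^{-1}hc$. The $C$-conjugates of the element $(a,b)$ are the
elements $(a,\zeta b)$ with $\zeta^{q+1}=1$. They form an irreducible
conic of $\PG(3,q)$, which has at most two points on the line $D$.

It follows that
$\sum_c(n_g(c)-1)(n_h(c)-1)=\sum_cn_g(c)n_h(c)-(q+1)$ is at most
$2\sqrt q$, except for at most $4|S_1|$ pairs $(g,h)$, where it is at most
$q+1$. By the Cauchy-Schwarz inequality,
\[
\bigg(\sum_{c\in S_0}\sum_{g\in S_1}(n_g(c)-1)\bigg)^2\leq
|S_0|\big(4(q+1)|S_1|+2\sqrt q\,|S_1|^2\big).
\]
Hence the number of triples is $(1+O(q^{-1/8}))|S_0||S_1|$.
\end{proof}

Let $\Omega$ be either the set of non-zero tangent vectors, or the set of
ordered pairs of distinct points, of the projective line over
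$\overline{\mathbb{F}}_q$. The \emph{base point} of a pair is its first
entry. The proof of the next proposition follows the flattening method of
Bourgain and Gamburd~\cite{BoGa}, which was applied to incidence problems
in~\cite{Bo}.

\begin{proposition}\label{flags}
Fix $\varepsilon>0$ and let $q$ be large. Let $X,Y\subseteq\Omega$ have
size at most $q$, where the elements of $X$ have distinct base points. Let
$T$ be a clique such that $|T|\geq\varepsilon q$ and
$|gX\cap Y|\geq\varepsilon q$ for all $g\in T$. Then some Singer coset
contains at least $q^{3/4}$ elements of $T$.
\end{proposition}

\begin{proof}
Keeping at least half of $T$, and translating $T$ and $Y$, we may assume
$T\subseteq\PSL(2,q)$. Let $\sigma$ be the uniform probability measure on
$T$, set $\check\sigma(g)=\sigma(g^{-1})$, and let $\nu_n$ be the $n$th
convolution power of $\check\sigma*\sigma$. Let $M$ be the operator
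$\sum_g\sigma(g)g$ on $\ell^2(\Omega)$. The characteristic vectors of $X$
and $Y$ satisfy $\langle M1_X,1_Y\rangle\geq\varepsilon q$, so
$\|M1_X\|^2\geq\varepsilon^2|X|$. As $M^*M$ is positive semidefinite,
Jensen's inequality gives
\[
\sum_\gamma\nu_n(\gamma)|\gamma X\cap X|=
\langle(M^*M)^n1_X,1_X\rangle\geq\varepsilon^{2n}|X|.
\]
Fix $n$ and set $c=\varepsilon^{2n}/2$. The set of $\gamma$ with
$|\gamma X\cap X|\geq c|X|$ has $\nu_n$-measure at least $c$. Two distinct
elements of $X$ have trivial common stabilizer, unless they are a pair and
its reverse. So each such $\gamma$ maps at least $c|X|(c|X|-2)$ elements
of $X^2$ with trivial stabilizer into $X^2$. Since
$\varepsilon q\leq|X|\leq q$, there are $O(q^2)$ such elements $\gamma$.
Therefore $\|\nu_n\|_2\gg q^{-1}$ for every fixed $n$.

Let $\eta>0$ be a small absolute constant and set $K=q^\eta$. If
$\|\nu_{2n}\|_2\leq K^{-1}\|\nu_n\|_2$ held for all $n=2^j$ with
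$j\leq2/\eta$, then we would have $\|\nu_n\|_2\leq q^{-2}$ for a bounded
$n$. So Lemma~\ref{BSG} applies to $\nu_n$ for some bounded $n$, and gives
a set $H$. As $|H^3|=O(K^{2c_1}q^2)$, we have $H^3\neq\PSL(2,q)$. By
Lemma~\ref{known}(i), either $H$ lies in a proper subgroup or
$|H|=O(K^{c_1/c_2})$. In both cases, if $\eta$ is small enough, a left
coset of some proper (possibly trivial) subgroup $J$ has $\nu_n$-measure
at least $q^{-1/10}$. Since $\nu_n$ is an average of left translates of
$\sigma$, some left coset of $J$ contains $\gg q^{9/10}$ elements of $T$.

A clique in a left coset of $J$ is no larger than any orbit of $J$ on
$\Pq$. By Lemma~\ref{known}(ii), the group $J$ normalizes a Singer
subgroup. So our coset of $J$ is covered by two Singer cosets.
\end{proof}

\section{Auxiliary lemmas}\label{aux}

We return to the usual coordinates. Let $V=\Fq^2\setminus\{0\}$ and write
$[x,y]=x_1y_2-x_2y_1$. We identify $\Pq$ with $\Fq\cup\{\infty\}$, the
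element $x\in\Fq$ corresponding to the vector $\hat x=(x,1)$. A
\emph{form} is a homogeneous polynomial in two variables over $\Fq$. For a
form $f$, the Hasse derivatives $D^nf$ are the polynomials defined by
$f(x+z,1)=\sum_nD^nf(x)z^n$.

Our first lemma is a lemma of tangents, in the spirit of~\cite{Eb,Se}.

\begin{lemma}\label{tangents}
Let $S$ be a clique of size $q+1-\delta$ or a transitive set of size
$q+1+\delta$. Set $e=1$ in the first case and $e=-1$ in the second. There
are functions $\alpha,\beta:V\times V\to\Fq$ such that:
\begin{itemize}
\item[(i)] for $x,y\in V$, the functions $\alpha(x,\cdot)$ and
$\beta(\cdot,y)$ are forms of degree $\delta$;
\item[(ii)] $\alpha(\lambda x,\cdot)=\lambda^{\delta-2e}\alpha(x,\cdot)$
and $\beta(\cdot,\lambda y)=\lambda^{\delta-2e}\beta(\cdot,y)$ for
$\lambda\in\Fq^*$;
\item[(iii)] $\alpha(x,gx)=(\det g)^e\beta(x,gx)$ for $g\in S$ and
$x\in V$, and this value is non-zero unless another element of $S$ agrees
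with $g$ at the point $\langle x\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $R(x,y)=\prod_{g\in S}[gx,y]$ and $W(x)=x_1^qx_2-x_1x_2^q$. The zeros
of $W$ are the points of $\Pq$, and they are simple. For fixed $x\in V$,
the form $R(x,\cdot)$ divides $W$ if $e=1$, and is divisible by $W$ if
$e=-1$. The same holds for $R(\cdot,y)$ with $y\in V$. So we can define
forms of degree $\delta$ by
\[
\alpha(x,\cdot)=\big(W/R(x,\cdot)\big)^e,\qquad
\beta(\cdot,y)=\big(-W/R(\cdot,y)\big)^e.
\]
Part (ii) holds because $|S|\equiv2-e\delta\pmod{q-1}$.

The differential of $W$ at $x\in V$ is $v\mapsto[x,v]$. Let $g\in S$ and
let $\Pi$ be the product of the $[hx,gx]$ over $h\in S\setminus\{g\}$. At
$(x,gx)$, the differential of $R$ in the second variable is
$v\mapsto\Pi[gx,v]$, and in the first variable it is
$v\mapsto\Pi[gv,gx]=-\Pi\det g\,[x,v]$. Hence $\alpha(x,gx)=\Pi^{-e}$ and
$\beta(x,gx)=(\Pi\det g)^{-e}$.
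\end{proof}

Let $g\in G$, and let $x$ and $y=gx$ be in $\Fq$. Set $j=g_{21}x+g_{22}$.
Then $g\hat x=j\hat y$, and the derivative of $g$ at $x$ is
$g'(x)=\det g/j^2$. So, for $g\in S$, Lemma~\ref{tangents} yields
\begin{equation}\label{Eq3}
\alpha(\hat x,\hat y)=g'(x)^e\beta(\hat x,\hat y).
\end{equation}
Both $\alpha(\hat x,\hat y)$ and $\beta(\hat x,\hat y)$ are matrices
indexed by $\Fq\times\Fq$ of rank at most $\delta+1$. This is the origin
of the first hypothesis of the next proposition, which is the main step of
the proof.

\begin{proposition}\label{core}
Fix integers $r\geq1$ and $m>w\geq0$, and a real number $\varepsilon>0$.
There is $Q_0$ with the following property. Let $Q$ be a power of $p$ with
$Q_0\leq Q\leq q$, and let $T$ be a clique with $|T|\geq\varepsilon q$.
Assume that:
\begin{itemize}
\item[(a)] there are matrices $a,b:\Fq\times\Fq\to\Fq$ of rank at most $r$
such that, for each $g\in T$, at least $3q/4$ elements $x\in\Fq$ satisfy
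$gx\neq\infty$, $b(x,gx)\neq0$ and $g'(x)=a(x,gx)/b(x,gx)$;
\item[(b)] there are spaces $U,U'$ of forms of degree $w+Q$, of dimension
at most $r$, and for each $g\in T$ there are $u_g\in U$ and $v_g\in U'$
with $u_g=v_g\circ g$ and $D^mu_g\neq0$.
\end{itemize}
Then some Singer coset contains at least $q^{3/4}$ elements of $T$.
\end{proposition}

\begin{proof}
Suppose that there is a sequence of counterexamples with $Q\to\infty$.
The non-zero polynomial $D^mu_g$ has degree less than $q$ and derivative
$(m+1)D^{m+1}u_g$. So $D^mu_g$ and $D^{m+1}u_g$ have fewer than $q/2$
common zeros. Let $A$ be the set of pairs $(x,gx)$, where $g\in T$ and $x$
is as in (a) and is not such a common zero. Since $T$ is a clique, a pair
in $A$ determines $g$. In particular $|A|\geq\varepsilon q^2/4$.

With $j=g_{21}x+g_{22}$, we regard $s=g'(x)$, $t=-g_{21}/j$ and
$\kappa=j^{w+Q}$ as functions of $(x,y)\in A$. We have
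\begin{equation}\label{Eq4}
g(x+z)=y+\frac{sz}{1-tz}.
\end{equation}
As $(1-tz)^Q=1-t^Qz^Q$, the identity $u_g=v_g\circ g$ gives
\begin{equation}\label{Eq5}
\sum_nD^nu_g(x)z^n\equiv\kappa(1-tz)^w\sum_nD^nv_g(y)
\left(\frac{sz}{1-tz}\right)^n\pmod{z^Q}.
\end{equation}

Now pass to the ultraproduct, as in Section~\ref{general}. Write each of
$a$ and $b$ as a sum of $r$ products of a function of $x$ and a function
of $y$, and choose $r$ forms spanning $U$ and $r$ forms spanning $U'$. Let
$R_1$ be generated by these functions of $x$ and by the functions
$D^nf(x)$, where $n\geq0$ and $f$ is one of the forms spanning $U$. Define
$R_2$ in the same way from the functions of $y$ and from $U'$. Let
$L=L_{\mathcal{D}}$, $K_1$ and $K_2$ be given by Lemma~\ref{generic}.

Let $u,v\in L[[z]]$ be the series whose $n$th coefficients are the classes
of $D^nu_g(x)$ and $D^nv_g(y)$. The coordinates of $u_g$ with respect to
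the forms spanning $U$ are functions on $A$, so they define $r$ elements
of $L$. Hence $u$ is $K_1$-finite, and similarly $v$ is $K_2$-finite.
Since $Q\to\infty$, comparing coefficients in Equation~\ref{Eq5} shows
that Equation~\ref{Eq1} holds in $L[[z]]$, with $\kappa s\neq0$. By the
definition of $A$, the coefficients of $z^m$ and $z^{m+1}$ in $u$ are not
both zero. Finally, $s=a/b$ lies in $K_1K_2$. By Lemmas~\ref{valuation}
and~\ref{series}, there are $\theta_i\in L$, algebraic over $K_i$, such
that
\[
s=\theta_1\theta_2\qquad\textrm{or}\qquad t=\theta_1-s\theta_2.
\]
The element $\theta_1$ is the class of an internal function of $x$, and
$\theta_2$ of an internal function of $y$. The members of $\mathcal{D}$
have positive density. So there is $c>0$ such that, for infinitely many of
our counterexamples, there are functions
$\theta_1,\theta_2:\Fq\to\overline{\mathbb{F}}_q$ for which one of the
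equations
\[
s=\theta_1(x)\theta_2(y),\qquad t=\theta_1(x)-s\theta_2(y)
\]
holds for at least $cq^2$ pairs $(x,y)\in A$.

The first equation says that $g$ maps the tangent vector
$\theta_1(x)^{-1}\partial_z$ at $x$ to the tangent vector
$\theta_2(y)\partial_z$ at $y$. By Equation~\ref{Eq4}, the second says
that $g$ maps the pair $(x,x+1/\theta_1(x))$ to the pair
$(y,y+1/\theta_2(y))$, where $1/0=\infty$. In either case, let $X$ and $Y$
be the subsets of $\Omega$ obtained as $x$ and $y$ vary. Since
$|T|\leq q+1$, at least $cq/2$ elements $g$ of $T$ satisfy
$|gX\cap Y|\geq cq/4$. For large $q$, Proposition~\ref{flags} shows that
$T$ is not a counterexample.
\end{proof}

In positive characteristic the condition $D^mu_g\neq0$ may fail for all
small $m>w$. The next lemma describes this situation. Let $1\leq w<P\leq q$,
with $P$ a power of $p$. We write $M_P$ for the space of forms
\[
f=\sum_{j=0}^wx_1^jx_2^{w-j}\varphi_j(x_1^P,x_2^P),
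\]
where the $\varphi_j$ are forms of degree $q/P$. The $\varphi_j$ are
determined by $f$, and we call them its \emph{components}. The space $M_P$
is a $\GL(2,q)$-submodule of the space of forms of degree $w+q$, and it
decreases as $P$ increases.

\begin{lemma}\label{digits}
Let $1\leq w<q$ and let $f$ be a form of degree $w+q$ with $D^mf=0$ for
$w<m\leq2w$. Then $f\in M_P$, where $P$ is the least power of $p$ greater
than $w$.
\end{lemma}

\begin{proof}
We must show that, if $z^i$ occurs in $f(z,1)$, then the residue $i_0$ of
$i$ modulo $P$ is at most $w$. Assume $i_0>w$. Lower the base $p$ digits
of $i_0$ one unit at a time, and stop at the first number $m\leq2w$
(possibly $m=i_0$). Each step subtracts at most $P/p\leq w$, so $m>w$. By
Lucas' theorem $p$ does not divide $\binom{i}{m}$. Hence $D^mf\neq0$, a
contradiction.
\end{proof}

If $S$ is as in Lemma~\ref{tangents}, then
\begin{equation}\label{Eq6}
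|\{(x,g,h)\in\Pq\times S\times S\mid g\neq h,\ gx=hx\}|\leq
\delta(\delta+1)(q+1).
\end{equation}
For a clique the left-hand side is zero. For a transitive set, fix $x$ and
let $n_y\geq1$ be the number of $g\in S$ with $gx=y$. Then
$\sum_y(n_y-1)=\delta$, and so $\sum_yn_y(n_y-1)\leq\delta(\delta+1)$.

\begin{proposition}\label{dense}
Fix $\delta\geq2$ and $\varepsilon>0$, and let $q$ be large. Let $S$ be as
in Lemma~\ref{tangents} and let $T\subseteq S$ with
$|T|\geq\varepsilon q$. Then some Singer coset contains at least $q^{3/4}$
elements of $T$.
\end{proposition}

\begin{proof}
We are free to replace $T$ by a subset of size $\gg q$. By
Inequality~\ref{Eq6}, at least half of the elements of $T$ occur in only
$O(1)$ of the triples counted there. Choosing greedily among these, we may
assume that $T$ is a clique and that, for each $g\in T$, the function
$\alpha(x,gx)$ vanishes at only $O(1)$ points of $\Pq$. By
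Equation~\ref{Eq3}, hypothesis (a) of Proposition~\ref{core} holds.

Set $k=2\delta-2e$ and $w=k-1\geq1$. Forms of degree at least $q$ take
arbitrary values on $q+1$ pairwise independent vectors, and
$w+q\equiv k\pmod{q-1}$. So every function $f:V\to\Fq$ with
$f(\lambda x)=\lambda^kf(x)$ is induced by a form of degree $w+q$. The
forms of this degree inducing zero are the multiples of $W$, a space of
dimension $w$.

Consider the products of a coefficient of the form $\alpha(x,\cdot)$ and a
monomial of degree $\delta$ in $x$. By Lemma~\ref{tangents}(ii), these
$(\delta+1)^2$ functions of $x$ are homogeneous of degree $k$. Let $U$ be
the space of all forms of degree $w+q$ which induce a function in their
span, and define $U'$ in the same way from $\beta(\cdot,y)$. Both spaces
have dimension at most $(\delta+1)^2+w$. For $g\in T$, choose $u_g\in U$
inducing $\alpha(x,gx)$, and set $v_g=u_g\circ g^{-1}$. By
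Lemma~\ref{tangents}(iii), the form $v_g$ induces
$(\det g)^e\beta(g^{-1}y,y)$, and so $v_g\in U'$.

Suppose that at least half of the elements $g$ of $T$ satisfy
$D^mu_g\neq0$ for some $m$ with $w<m\leq2w$. Then we may assume that $m$
is the same for all $g\in T$, and we conclude by Proposition~\ref{core}
with $Q=q$.

Otherwise, by Lemma~\ref{digits}, we may assume that each $u_g$ lies in
some $M_P$. Choose $P\leq q$ maximal for each $g$. The spaces $U\cap M_P$
form a chain, so at most $\dim U$ values of $P$ occur, and we may assume
that $P$ is the same for all $g\in T$. Set $Q=q/P$. We distinguish two
cases, according to whether $Q$ exceeds a large constant $Q_1$ depending
only on $\delta$ and $\varepsilon$.

Assume $Q>Q_1$. Let $\widetilde U$ and $\widetilde U'$ be spanned by the
components of the elements of $U\cap M_P$ and of $U'\cap M_P$. These are
spaces of forms of degree $Q$, of bounded dimension. By the maximality of
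$P$, some component $\varphi_g$ of $u_g$ satisfies $D^1\varphi_g\neq0$.
Let $g^{(P)}$ be obtained by raising the entries of $g$ to the power $P$.
Since $v_g\in U'\cap M_P$ and $u_g=v_g\circ g$, we have
$\varphi_g=\chi_g\circ g^{(P)}$ for some $\chi_g\in\widetilde U'$. Field
automorphisms preserve cliques, Singer cosets and hypothesis (a). So, if
$Q_1$ is large enough, we conclude by applying Proposition~\ref{core} to
$\{g^{(P)}\mid g\in T\}$, with $0$ and $1$ in place of $w$ and $m$.

Assume $Q\leq Q_1$, and suppose that every Singer coset contains fewer
than $q^{3/4}$ elements of $T$. As $x_i^{PQ}=x_i$ on $V$, the function
$\alpha(x,gx)^Q=u_g(x)^Q$ is induced by a non-zero form $f_g$ of bounded
degree $wQ+Q=kQ$. Fix $g_0\in T$. For any other $g_1\in T$, the matrix
$g_0^{-1}g_1$ has an eigenvector $\omega$ over $\mathbb{F}_{q^2}$, with
eigenvalue $\lambda\notin\Fq$. Avoiding at most $kQ$ Singer cosets, we can
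choose $g_1$ with $f_{g_0}(\omega)\neq0$. Set $\omega'=g_0\omega$.
Avoiding $O(1)$ further Singer cosets at each step, we can choose
$g_2,\ldots,g_{\delta+1}\in T$ so that the vectors $g_i\omega$, for
$i\neq1$, are pairwise independent, and so are the vectors
$g_i^{-1}\omega'$, for $i\neq 1$.

By Lagrange interpolation, a form $\phi$ of degree $\delta$ satisfies
$\sum_i\phi(y_i)/\prod_{j\neq i}[y_i,y_j]=0$ for any pairwise independent
vectors $y_0,\ldots,y_{\delta+1}$. Take $\phi=\alpha(x,\cdot)$ and
$y_i=g_ix$, and raise to the power $Q$. We obtain
\[
\sum_{i=0}^{\delta+1}\frac{f_{g_i}(x)}{\prod_{j\neq i}[g_ix,g_jx]^Q}=0
\]
for all $x\in V$. The degrees are bounded and $q$ is large, so this is an
identity of rational functions. Multiply it by $[g_0x,g_1x]^Q$ and
evaluate at $\omega$. Only the terms $i=0,1$ survive, and since
$g_1\omega=\lambda g_0\omega$ we get
\[
f_{g_1}(\omega)=\lambda^{\delta Q}f_{g_0}(\omega).
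\]
The function $\beta(g^{-1}y,y)^Q$ is induced by the form
$(\det g)^{-eQ}f_g(g^{-1}y)$, and
$g_1^{-1}\omega'=\lambda^{-1}g_0^{-1}\omega'$. So the same argument,
applied to $\beta(\cdot,y)$ and the vectors $g_i^{-1}y$ at $y=\omega'$,
gives
\[
(\det g_1)^{-eQ}\lambda^{-kQ}f_{g_1}(\omega)=
\lambda^{-\delta Q}(\det g_0)^{-eQ}f_{g_0}(\omega).
\]
As $2\delta-k=2e$ and $f_{g_0}(\omega)\neq0$, the last two equations yield
$\lambda^2=\det(g_0^{-1}g_1)=\lambda^{q+1}$. Hence $\lambda\in\Fq$, a
contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{mainSec}

We may assume that $\delta$ is an integer and $\delta\geq2$. Let $q$ be
large. If $S$ is a clique of size at least $q+1-\delta$, let $S'$ be a
subset of $S$ of size $q+1-\delta$. If $S$ is a transitive set of size at
most $q+1+\delta$, let $S'$ be a set of size $q+1+\delta$ containing $S$.
In both cases $S'$ is as in Lemma~\ref{tangents}, and it differs from $S$
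in at most $\delta$ elements.

By Proposition~\ref{dense}, after multiplying on the left by an element of
$G$, we have $|S'\cap C|\geq q^{3/4}$ for a Singer subgroup $C$. Let $N$
be the normalizer of $C$. If $|S'\setminus N|\geq q/20$, then
Proposition~\ref{dense} gives a Singer coset containing at least $q^{3/4}$
elements of $S'\setminus N$. But then Lemma~\ref{twolines} contradicts
Inequality~\ref{Eq6}. So $|S'\setminus N|<q/20$.

By Inequality~\ref{Eq6} and Lemma~\ref{normalizer}, there is a coset $F$
of a cyclic or dihedral regular subgroup which contains all but
$O(\sqrt q)$ elements of $S'\cap N$. Since $|S|=|F|+O(1)$, we obtain
\[
|S\setminus F|\leq q/10\qquad\textrm{and}\qquad|F\setminus S|\leq q/10.
\]

An element outside a transitive set meets at least $(q+1)/2$ elements of
that set, because it agrees with each of them in at most two points. If
$S$ is a clique and $g\in S\setminus F$, then $g$ meets at least $(q+1)/2$
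elements of $F$, and these all lie in $F\setminus S$. This is impossible,
so $S\subseteq F$. If $S$ is transitive and $g\in F\setminus S$, then $g$
meets at least $(q+1)/2$ elements of $S$, and these all lie in
$S\setminus F$. This is again impossible, so $F\subseteq S$. This proves
Theorem~\ref{main}.

\section{Comments}\label{comments}

The last paragraph of the proof also shows that two distinct sharply
transitive sets share at most $(q+1)/2$ elements. So the coset in
Theorem~\ref{main} is unique. In geometric terms, for fixed $\delta$ and
large $q$, a partial flock of $Q^+(3,q)$ of deficiency at most $\delta$
lies in exactly one flock, and a cover by at most $q+1+\delta$ irreducible
conics contains exactly one flock.

Theorem~\ref{main} has a consequence for $\PSL(2,q)$ with
$q\equiv1\pmod4$. The involutions of this group have fixed points, so it
contains no regular subgroup. Hence it contains at most half of any coset
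of a regular subgroup of $G$. It follows that, for every fixed $\delta$
and large $q\equiv1\pmod 4$, the derangement graph of $\PSL(2,q)$ has
clique number less than $q+1-\delta$, and every transitive subset of
$\PSL(2,q)$ has more than $q+1+\delta$ elements.

Some lower bound on $q$ is necessary in Theorem~\ref{main}, as the
exceptional flocks and the examples of deficiency one in the introduction
show. Because of the ultraproduct in Proposition~\ref{core}, our proof
gives no explicit value of $q_0$. In particular, it shows that there are
only finitely many non-extendable partial flocks of each deficiency, but
it does not list them.

Part (i) of Theorem~\ref{main} fails for $\delta=(q+1)/2$. Indeed, let $C$
be a Singer subgroup with normalizer $N$ and let $g\notin N$. The map
$\psi_g$ of Lemma~\ref{twolines} is separable of degree $2$, so it has at
most two branch values, and $g$ meets at most $(q+3)/2$ elements of $C$.
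The other elements of $C$, together with $g$, form a clique of size at
least $(q+1)/2$. For large $q$, a coset of a cyclic or dihedral regular
subgroup containing $(q-1)/2$ elements of $C$ lies in $N$. So this clique
is contained in no sharply transitive set. We expect that the true range
of $\delta$ is linear in $q$.

\begin{conjecture}
There is a constant $c>0$ such that, for all large $q$, both parts of
Theorem~\ref{main} hold with $\delta=cq$.
\end{conjecture}

\end{document}
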